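\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\lori}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\MLFP}{\mathsf{MLFP}}
\newcommand{\IELC}{\mathsf{IEL}^{\mathrm C}}
\newcommand{\IELmu}{\mathsf{IEL}^{\mu}}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\slots}{\mathrm{sl}}
\newcommand{\dia}[1]{\langle #1\rangle}

\title{Common Knowledge and Fixed Points\\ in Inquisitive Epistemic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

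\begin{document}
\maketitle

\begin{abstract}
Inquisitive epistemic logic describes what agents know and which questions they
entertain. We determine the expressive power of its extensions by group
modalities and by fixed points. With common knowledge and public issues for all
groups, it is the bisimulation-invariant fragment of first-order logic over
relational epistemic models. With fixed points, it is the
bisimulation-invariant fragment of parameter-free monadic least fixed-point
logic. Both characterisations hold classically and over finite models. The
fixed-point logic also captures invariant first-order logic over the class of
all full models. The corresponding question for finite full models is left open.
\end{abstract}

\section{Introduction}

Inquisitive epistemic logic \cite{CR15} assigns to each agent a family of
information states, namely those that would settle the agent's questions. From
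the start it has come with operators for groups, which express common knowledge
and public issues. An account of its expressive power should cover these
operators, and also the recursion of which they are the simplest instances.

Ciardelli and Otto \cite{CO17,CO21} introduced inquisitive bisimulation and
proved van Benthem--Rosen theorems for basic inquisitive modal logic. They
observed that the theorem fails over \emph{full} models, in which every set of
worlds is available as a state. Later they treated epistemic models with
modalities for individual agents \cite{CO24}. For ordinary S5 models, Canavoi
and Otto \cite{CaO} characterised common knowledge logic. The model for results
on recursion is the theorem of Janin and Walukiewicz \cite{JW}, which Colcombet,
Doumane and Kuperberg \cite{CDK} have extended to finite transition systems.
Their proof unfolds edges in one direction, which epistemic models do not
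permit. For bisimulations that follow edges both ways, the closest result in
finite model theory is that of Pflueger, Marti and Kostylev \cite{PMK}: the
invariant fragment of parameter-free monadic least fixed-point logic, $\MLFP$,
is the two-way $\mu$-calculus.

We write $\IELC$ for inquisitive epistemic logic with modalities for all groups,
and $\IELmu$ for its extension by fixed points. Our relational models carry the
relations for groups. Throughout, we consider properties of worlds.

\begin{theorem}\label{thm:fo}
$\IELC\equiv\FO/{\sim}$ over each of the following classes of relational
epistemic models: all models, finite models, locally full models, and finite
locally full models.
\end{theorem}

\begin{theorem}\label{thm:lfp}
$\IELmu\equiv\MLFP/{\sim}$ over each of the same four classes.
\end{theorem}

\begin{theorem}\label{thm:full}
$\IELmu\equiv\FO/{\sim}$ over the class of all full relational epistemic models.
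\end{theorem}

The main result is the finite case of Theorem~\ref{thm:lfp}. Its fixed points
may be nested with quantifiers over information states and with the common
knowledge relations. Theorem~\ref{thm:full} is a short consequence of \cite{JW}.
We do \emph{not} prove its analogue for finite models. That would include a
Janin--Walukiewicz theorem for finite S5 structures, which to our knowledge is
open.

The difficulty is that an inquisitive epistemic model has links of two kinds.
Indistinguishability is symmetric. Membership of a world in a state is directed:
bisimulation follows it only from the state to the world, although first-order
logic can follow it either way. Without group operators, the extra information
can be moved far from the distinguished world and ignored by locality. With
common knowledge or fixed points, the whole model stays in view.

We therefore proceed in two stages. First we reduce first-order logic, on
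suitable finite coverings, to a modal logic that does see membership in both
directions. This uses Otto's coset acyclic groups \cite{Otto12}, as in
\cite{CaO}. A short argument in saturated structures replaces the structure
theory developed there, and also handles quantifiers over states. Then we use
invariance to eliminate the backward direction. In the presence of fixed points
this combines Boja\'nczyk's bounded signatures \cite{Bo02} with an argument that
unfolds, replaces and folds back, an idea we take from \cite{CDK}.

\section{Inquisitive epistemic logic}

\subsection{Epistemic Models}

Fix a finite non-empty set $A$ of agents and a finite set of atoms.

\begin{definition}[models]
A \emph{model} is a triple $M=(W,(\Sigma_a)_{a\in A},V)$, where $V$ is a
valuation and each $\Sigma_a(w)$ is a downward closed family of subsets of $W$,
called \emph{states}. With $[w]_a:=\bigcup\Sigma_a(w)$, we require that
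$w\in[w]_a$ and that $\Sigma_a(v)=\Sigma_a(w)$ for all $v\in[w]_a$.
\end{definition}

The sets $[w]_a$ partition $W$, so $M$ has an underlying S5 Kripke model. For
$\alpha\subseteq A$, let $R_\alpha$ be the equivalence relation generated by the
partitions of the agents in $\alpha$. In particular $R_\emptyset$ is equality.
The classes $[w]_\alpha$ are the \emph{$\alpha$-cells}; a cell is always
understood to carry its label $\alpha$. The model is \emph{connected} if it has
just one $A$-cell. The public issues of a non-empty group $\alpha$ are given by
\[
\Sigma_\alpha(w):=\bigcup\{\Sigma_a(v): a\in\alpha,\ v\in[w]_\alpha\}.
\]

\subsection{Group Modalities and Fixed Points}

Formulae of $\IELC$ are built from atoms and $\bot$ using $\wedge$, $\to$,
inquisitive disjunction $\lori$, and modalities $\Box_\alpha$ and
$\boxplus_\alpha$ for $\alpha\neq\emptyset$. A set $s\subseteq W$ supports an
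atom $p$ if $s\subseteq V(p)$, and supports $\bot$ if it is empty. It supports
$\phi\wedge\psi$ if it supports both formulae, and $\phi\lori\psi$ if it
supports one of them. It supports $\phi\to\psi$ if all its subsets that support
$\phi$ also support $\psi$. Finally,
\begin{align*}
M,s\models\Box_\alpha\phi &\iff M,[w]_\alpha\models\phi\text{ for all }w\in s,\\
M,s\models\boxplus_\alpha\phi &\iff M,t\models\phi
   \text{ for all }w\in s\text{ and }t\in\Sigma_\alpha(w).
\end{align*}
Truth at $w$ is support at $\{w\}$, and $\neg\phi$ abbreviates $\phi\to\bot$.
A \emph{statement} is a formula that is supported exactly by the sets in which
it is true everywhere. For statements $\theta,\theta_1,\dots,\theta_k$ put
\[
\Diamond_\alpha\theta:=\neg\Box_\alpha\neg\theta,\qquad
\Diamond_\emptyset\theta:=\theta,\qquad
\dia a(\theta_1,\dots,\theta_k):=
\neg{\boxplus_a}(\neg\theta_1\lori\cdots\lori\neg\theta_k).
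\]
The last formula is true at $w$ iff some state in $\Sigma_a(w)$ contains a
$\theta_i$-world for every $i$.

Every formula is equivalent to an inquisitive disjunction of statements
\cite{Ci16}. The modality $\Box_\alpha$ turns such a disjunction into a
classical one, and
$\boxplus_\alpha\phi\equiv\Box_\alpha\bigwedge_{a\in\alpha}\boxplus_a\phi$.
As a language for properties of worlds, $\IELC$ is therefore generated from the
atoms by Boolean connectives, $\Diamond_\alpha$ and $\dia a$. We obtain $\IELmu$
by adding variables $X$ for sets of worlds, and least fixed points
$\mu X.\theta$ for $\theta$ positive in $X$.

\section{Inquisitive bisimulation}

\subsection{Coverings and Block Models}

A \emph{bisimulation} between two models is a relation $Z$ between their worlds
with the following property. If $wZw'$, then $w$ and $w'$ agree on atoms, and
every state in $\Sigma_a(w)$ is matched by one in $\Sigma_a(w')$, and
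conversely. Here two states match if each world of either is $Z$-related to a
world of the other. We write $\sim$ for bisimilarity. The usual induction shows
that $\IELmu$ is $\sim$-invariant.

A \emph{covering} $h\colon N\to M$ is a map that preserves the truth values of
atoms and satisfies $\Sigma_a(hx)=\{h[s]:s\in\Sigma_a(x)\}$. Its graph is a
bisimulation. Maps between pointed structures preserve the point. An invariant
property depends only on the connected component of the point, and we pass to
this component when convenient.

\begin{definition}[block models]
In a \emph{block model}, each $a$-cell is partitioned into \emph{$a$-blocks},
and the states of $a$ are the subsets of these blocks. A \emph{block morphism}
preserves the truth values of atoms and maps each $a$-cell onto an $a$-cell and
each $a$-block onto an $a$-block. \emph{Block formulae} are generated from atoms
by Boolean connectives, the $\Diamond_\alpha$, and modalities $\blacklozenge_a$
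that mean ``somewhere in the present $a$-block''.
\end{definition}

Block morphisms are coverings, and block formulae are invariant under them.
Block formulae are not $\sim$-invariant, since $\blacklozenge_a$ asks which
state the present world belongs to.

Every model $M$ is covered by a block model $M^+$, which is finite if $M$ is.
Its worlds are the tuples $(w,(s_a)_{a\in A})$ with $w\in s_a\in\Sigma_a(w)$.
Its $a$-cells are the preimages of those of $M$, and an $a$-block is obtained by
fixing $s_a$. Every non-empty state of $M$ is the image of a block.

\subsection{Unfoldings}

The \emph{$\omega$-expansion} of a pointed transition system is its tree
unfolding with every edge repeated $\omega$ times. We use two standard facts
about monadic second-order logic, $\MSO$.

\begin{fact}[Janin and Walukiewicz \cite{JW}]\label{fact:jw}
For every $\MSO$-sentence there is a formula of the modal $\mu$-calculus that
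holds in a pointed transition system iff the sentence holds in its
$\omega$-expansion.
\end{fact}

\begin{fact}[composition]\label{fact:comp}
Fix a finite relational signature, a number of distinguished elements, and a
quantifier rank $q$. Take a disjoint union of structures and identify
corresponding distinguished elements. The rank-$q$ $\MSO$-type of the result
depends only on the number of summands of each rank-$q$ type, counted up to a
fixed finite threshold.
\end{fact}

Let $K(M)$ be the transition system whose nodes are the worlds and the non-empty
states of $M$. It has an $a$-edge from $w$ to each non-empty $s\in\Sigma_a(w)$,
and an edge from $s$ to each $v\in s$. Two successive edges
$w\xrightarrow{a}s\to v$ form an \emph{$a$-step}.

The \emph{unfolding} $T(M,w)$ is a block model on the world nodes of the
$\omega$-expansion of $K(M)$ from $w$. Its $a$-cells are the components under
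$a$-steps. The children of a state node reached by an $a$-edge form an
$a$-block, and the topmost world of each $a$-cell forms an $a$-block by itself.
The natural projection $T(M,w)\to M$ is a covering. The unfolding is
$\MSO$-interpretable in the expansion.

\begin{lemma}\label{lem:mu}
Every $\MSO$-property of the $\omega$-expansion of $K(M)$ from $w$ is
$\IELmu$-definable as a property of $M,w$.
\end{lemma}

\begin{proof}
Fact~\ref{fact:jw} gives a $\mu$-calculus formula over $K(M)$. Write it as an
alternating parity automaton that moves along one edge in each transition.
Compose each transition at a world with the next transition at a state, and
record the larger of the two priorities. After passing to disjunctive normal
form below diamonds, and dually below boxes, all modal conditions have the form
\[
\text{some $a$-successor satisfies }
\Box\theta\wedge\Diamond\eta_1\wedge\dots\wedge\Diamond\eta_k
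\]
or are duals of such conditions. By downward closure, the displayed condition is
equivalent to $\dia a(\theta,\theta\wedge\eta_1,\dots,\theta\wedge\eta_k)$. We
obtain a system of fixed-point equations over worlds, which is converted into a
formula in the usual way.
\end{proof}

The \emph{incidence graph} $I(N)$ of a block model is the undirected graph on
its worlds, blocks and cells for single agents. Each world is joined to its
blocks, and each block to its cell. We call these the \emph{upper neighbours} of
the world or block. Nodes are coloured by sort, agent and atoms. We evaluate the
$\mu$-calculus on undirected graphs by allowing both directions of each edge.

\begin{lemma}\label{lem:inc}
Suppose that an $\MSO$-definable property of connected pointed block models,
finite or infinite, is invariant under block morphisms. Then it is definable by
a $\mu$-calculus formula over incidence graphs.
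\end{lemma}

\begin{proof}
In the $\omega$-expansion of $I(N)$, consider the subtrees that contain the
root, are incidence graphs of block models, and retain all block children of
their cells and all world children of their blocks. Such subtrees exist: retain
exactly one of each required upper neighbour. Each of them projects to $N$ by a
block morphism. So $N$ has the property iff some such subtree has it. This is an
$\MSO$-property of the expansion, and Fact~\ref{fact:jw} applies.
\end{proof}

\section{Relational epistemic models}

\subsection{Classes of Relational Models}

\begin{definition}[relational models]
A \emph{relational model} encoding $M$ is a two-sorted structure
$(W,S,\in,(E_\alpha)_{\alpha\neq\emptyset},(P_i))$. The second sort
$S\subseteq\wp(W)$ is downward closed and includes every $\Sigma_a(w)$. The
$P_i$ interpret the atoms, and $wE_\alpha s$ iff $s\in\Sigma_\alpha(w)$. The
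model is \emph{locally full} if $\wp([w]_a)\subseteq S$ for all worlds $w$ and
individual agents $a$. It is \emph{full} if $S=\wp(W)$.
\end{definition}

Two relational models are bisimilar if the models they encode are. The logic
$\MLFP$ extends two-sorted $\FO$ by formulae $[\mathrm{lfp}_{X,x}\,\psi](y)$.
Here $X$ ranges over sets of worlds and is positive in $\psi$, and the world
variable $x$ is the only free first-order variable of $\psi$. Other set
variables may occur free, so fixed points can alternate.

We have $v\in[w]_\alpha$ iff $\exists s\,(wE_\alpha s\wedge v\in s)$. Hence
$\IELC$ translates into $\FO$, and $\IELmu$ into $\MLFP$, uniformly over all
encodings. On full models, fixed points are first-order definable. This gives
the easy inclusions in all three theorems.

\begin{proof}[Proof of Theorem~\ref{thm:full}, and of Theorem~\ref{thm:lfp} for
the two classes without finiteness]
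By invariance, we may evaluate the given formula in the full, least, or least
locally full encoding of $T(M,w)$, as the class requires. In each case its truth
is an $\MSO$-property of the $\omega$-expansion of $K(M)$. Apply
Lemma~\ref{lem:mu}.
\end{proof}

From now on $\CC$ is one of the four classes of Theorem~\ref{thm:fo}. Formulae
of $\FO$ and $\MLFP$ are evaluated at a model $M$ by means of its least
encoding, or its least locally full encoding if $\CC$ requires local fullness.

\subsection{Rich Acyclic Coverings}

A \emph{coset cycle} of length $m\geq2$ is a cyclic sequence
$(w_i,\alpha_i)_{i\in\mathbb Z_m}$ such that, for all $i$,
\[
w_i\,R_{\alpha_i}\,w_{i+1}\qquad\text{and}\qquad
[w_i]_{\alpha_{i-1}\cap\alpha_i}\cap[w_{i+1}]_{\alpha_i\cap\alpha_{i+1}}
=\emptyset .
\]
A model is \emph{$n$-acyclic} if it has no coset cycle of length at most $n$.

\begin{fact}[\cite{Otto12,CaO}]\label{fact:acyc}
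For every $n$, every connected S5 frame is the image of a connected $n$-acyclic
S5 frame under a map that sends each $a$-cell onto an $a$-cell. If the given
frame is finite, the covering frame can be chosen finite.
\end{fact}

A block morphism $\rho\colon N^*\to N$ is \emph{$k$-rich} if two conditions
hold. Within each block of $N^*$, every non-empty fibre of $\rho$ has at least
$k$ elements. Within each $a$-cell of $N^*$, at least $k$ blocks are mapped onto
each $a$-block of the image cell.

\begin{lemma}\label{lem:cover}
For all $k$ and $n$, every connected block model $N$ is the image of a connected
$n$-acyclic block model $N^*$ under a $k$-rich block morphism. If $N$ is finite,
$N^*$ can be chosen finite.
\end{lemma}

\begin{proof}
Form $N\times[k]^A\times[k]$, where $[k]=\{1,\dots,k\}$. Its cells are the
preimages of cells. Its $a$-blocks are the preimages of $a$-blocks, split
according to the $a$-coordinate. The projection is $k$-rich. Now apply
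Fact~\ref{fact:acyc}, pull back the valuation, and pull back the partition into
blocks within each cell.
\end{proof}

\begin{proposition}[collapse of first-order logic]\label{prop:collapse}
For every $\phi(x)\in\FO$ there are a block formula $\chi$ and numbers $k,n$
such that $\phi$ and $\chi$ are equivalent in every connected $n$-acyclic block
model that has a $k$-rich block morphism to some block model.
\end{proposition}

The proof is in Appendix~\ref{app:collapse}. The proposition holds for every
finite set of atoms, so we may read additional set variables as atoms.

\begin{corollary}\label{cor:block}
Let $\phi(x)$ be $\sim$-invariant over $\CC$. Over the block models encoded in
$\CC$, it is equivalent to a block formula if $\phi\in\FO$, and to a
$\mu$-calculus formula over incidence graphs if $\phi\in\MLFP$.
\end{corollary}

\begin{proof}
Let $\rho\colon N^*\to N$ be as in Lemma~\ref{lem:cover}, with $k$ and $n$
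sufficiently large. If $\phi\in\FO$, we pass from $\phi$ in $N$ to $\phi$ in
$N^*$ by invariance, to $\chi$ in $N^*$ by Proposition~\ref{prop:collapse}, and
to $\chi$ in $N$ along $\rho$.

Now let $\phi\in\MLFP$. The formula $\phi$ and each of its fixed-point bodies is
a first-order formula in one free variable, once set variables and maximal
fixed-point subformulae are read as atoms. Replace each such $\psi$ by the block
formula from Proposition~\ref{prop:collapse}, and call the nested result
$\psi^\flat$. We claim that, for every connected $N$ and all subsets $\bar U$
of $N$,
\[
\psi^{N^*}(\rho^{-1}\bar U)=\rho^{-1}\bigl((\psi^\flat)^N(\bar U)\bigr).
\]
This follows by induction on nesting. Adding pulled-back atoms leaves $\rho$ a
$k$-rich block morphism, which takes care of the first-order step. If the
equation holds for a body $\psi$ that is positive in $X$, then $\psi^\flat$ is
monotone in $X$, because $\rho$ is surjective. The stages of the two fixed-point
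iterations then correspond under $\rho^{-1}$.

Thus $\phi^\flat$ is well defined on all connected block models, and it agrees
with $\phi$ on those encoded in $\CC$. It is $\MSO$-definable. By induction on
stages, it is invariant under block morphisms. Apply Lemma~\ref{lem:inc}.
\end{proof}

\section{The $\sim$-invariant fragment of $\FO$}

It remains to eliminate the modalities $\blacklozenge_a$. We transfer block
formulae from finite models to unfoldings, and then evaluate them there.

\begin{lemma}[filtration]\label{lem:filt}
For every finite $M,w$ and every block formula $\chi$, some finite pointed block
model covers $M,w$ and agrees with $T(M,w)$ on $\chi$ at the point.
\end{lemma}

\begin{proof}
Let $h\colon T(M,w)\to M$ be the projection, and let $\Phi$ be the set of
subformulae of $\chi$. For a world $x$ of the unfolding with $a$-block $B$, put
\begin{align*}
c_a(x)&=\bigl([hx]_a,\ \{\Diamond_\alpha\psi\in\Phi:
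        a\in\alpha,\ x\models\Diamond_\alpha\psi\}\bigr),\\
b_a(x)&=\bigl(c_a(x),\ h[B],\ \{\blacklozenge_a\psi\in\Phi:
        x\models\blacklozenge_a\psi\}\bigr).
\end{align*}
These data are constant on $a$-cells and on $a$-blocks, respectively. Identify
worlds that agree on $h$, on $\Phi$ and on all $b_a$. In the finite quotient,
define $a$-cells by equality of $c_a$ and $a$-blocks by equality of $b_a$. Each
new block projects onto its component $h[B]$, and each new cell contains the
images of all blocks of some old cell. Hence the quotient covers $M$.

Formulae in $\Phi$ keep their truth values, by induction. Witnesses for diamonds
are carried into the quotient. Conversely, the original truth value of
$\Diamond_\alpha\psi\in\Phi$ is constant on the new $a$-cells for $a\in\alpha$,
hence on the new $\alpha$-cells. That of $\blacklozenge_a\psi\in\Phi$ is
constant on the new $a$-blocks. So no diamond becomes true that was false.
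\end{proof}

\begin{lemma}\label{lem:trace}
For every block formula $\chi$ there is a statement of $\IELC$ that holds at
$M,w$ iff $\chi$ holds at the root of $T(M,w)$.
\end{lemma}

\begin{proof}
A world $p$ of $T(M,w)$ determines a path from $w$ with steps
$(a_i,s_i,w_i)$ for $1\leq i\leq n$. Let $\Theta$ be a finite set of statements
and let $m\geq1$. The \emph{letter} at position $i$ consists of $a_i$, the set
of $\Theta$-types occurring in $s_i$, and the $\Theta$-type of $w_i$. Position
$i$ is \emph{$m$-visible} if $a_i\cdots a_n$ has a scattered subword of length
at most $m$ that $a_{i+1}\cdots a_n$ lacks (cf.\ Simon's congruence \cite{Si}).
The last position is always visible. The \emph{$(\Theta,m)$-trace} of the path
consists of the $\Theta$-type of $w$ and the sequence of letters at visible
positions. There are finitely many traces. We need three observations.

\smallskip
(a) \emph{The trace of a concatenation is determined by the traces of its two
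parts.} Indeed, an invisible position remains invisible when the path is
extended, and deleting invisible positions does not affect the visibility of the
others.

\smallskip
(b) \emph{The existence of a path with a given trace, using only agents in
$\alpha$, is expressible in $\IELC$.} Let the trace have initial type $\theta_0$
and letters $(a_i,c_i,\theta_i)$ for $1\leq i\leq k$, with $a_i\in\alpha$. Let
$\beta_i$ consist of the agents in $\alpha$ that create no new subword of length
at most $m$ when prefixed to $a_{i+1}\cdots a_k$. The paths in question are
those with arbitrary $\beta_i$-steps between the $i$th and the $(i+1)$st
displayed letter. Put $\psi_k=\top$ and
$\psi_{i-1}=\Diamond_{\beta_{i-1}}\dia{a_i}(\theta_i\wedge\psi_i,c_i)$, where
$c_i$ is read as a list of types. By downward closure, a state that meets all
types in $c_i$ can be shrunk to one with exactly these types. So
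$\theta_0\wedge\psi_0$ is as required.

\smallskip
(c) \emph{Write $p=ru$, where $u$ is the longest suffix of $\alpha$-steps. The
$(\Theta,m+1)$-trace of $p$ determines the $(\Theta,m)$-trace of $r$.} Suppose
that $r$ has a last step, with agent $b\notin\alpha$. Take a subword witnessing
that a position is $m$-visible in $r$, and append $b$ unless it already ends in
$b$. As $b$ does not occur in $u$, the result witnesses that this position is
$(m+1)$-visible in $p$. So it suffices to remove the trailing $\alpha$-letters
from the trace of $p$ and then delete the $m$-invisible positions.

\smallskip
We now show by induction that for every $\chi$ there are $\Theta$ and $m$ such
that the truth of $\chi$ at $p$ depends only on the $(\Theta,m)$-trace of $p$,
uniformly in $M,w$. Atoms and Boolean connectives are immediate, since enlarging
$\Theta$ or $m$ gives more informative traces.

Consider $\blacklozenge_a\chi$. If the last step of $p$ is not an $a$-step, its
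$a$-block is $\{p\}$. Otherwise the traces occurring in that block arise by
varying the last world type within the recorded set of types.

Consider $\Diamond_\alpha\chi$, and write $p=ru$ as in (c). The formula holds
iff $\chi$ holds at $ru'$ for some path $u'$ of $\alpha$-steps. Let $\Theta'$
extend $\Theta$ by the statements from (b). The $(\Theta',m)$-trace of $r$
records the $\Theta'$-type of its last world. By (a), it therefore decides
$\Diamond_\alpha\chi$. By (c), so does the $(\Theta',m+1)$-trace of $p$.

At the root, the trace is just the $\Theta$-type of $w$. A disjunction of such
types is the desired statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
Let $\phi\in\FO$ be invariant over $\CC$, and take $\chi$ from
Corollary~\ref{cor:block}. Then $M,w\models\phi$ iff $\chi$ holds at the root of
$T(M,w)$. If $\CC$ admits infinite models, this is immediate from invariance.
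Otherwise we pass through the finite covering from Lemma~\ref{lem:filt}. Now
apply Lemma~\ref{lem:trace}.
\end{proof}

\section{The $\sim$-invariant fragment of $\MLFP$}

Lemma~\ref{lem:filt} has no analogue for fixed points: an infinite backward path
may exist in every finite covering without existing in the unfolding. By
Corollary~\ref{cor:block}, the finite cases of Theorem~\ref{thm:lfp} follow from
the next proposition, whose proof occupies this section.

\begin{proposition}\label{prop:elim}
Let $L$ be a $\sim$-invariant property of finite pointed models. Suppose that on
finite block models it is defined by a $\mu$-calculus formula $\chi$ over
incidence graphs. Then $L$ is $\IELmu$-definable over finite models.
\end{proposition}

\subsection{Safe Strategies}

We use the parity game of a $\mu$-calculus formula $\xi$. Positions are pairs
$(x,q)$ of a node and an element of a finite set $Q$. A move keeps the node or
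passes to a neighbour, and the priority depends only on $q$. The verifier wins
an infinite play if its largest recurring priority is even.

A \emph{strategy} is a set of \emph{active} positions, together with one move
from each active position of the verifier and all moves from each active
position of the refuter. The initial position is active, the specified moves
lead to active positions, and the verifier does not lose immediately at any
active position. The strategy is \emph{safe} if every infinite path along its
moves, followed forwards \emph{or backwards}, has an even largest recurring
priority.

On a finite graph, $\xi$ holds iff there is a safe strategy. Indeed, in the
reachable part of a positional winning strategy, every cycle has an even maximal
priority. Safe strategies lift along colour-preserving maps that send the
neighbours of each node onto the neighbours of its image.

On trees, the existence of a safe strategy is $\MSO$-expressible. A forward
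violation is witnessed by an odd $p$ and a non-empty set of active positions of
priority at most $p$, within which every position has a non-empty path to a
position of priority $p$. Backward violations are described in the same way.

The \emph{profile} of a node in a coloured graph is its colour together with the
set of colours of its neighbours. The next lemma is a version of Boja\'nczyk's
construction \cite{Bo02}. We prove it in Appendix~\ref{app:fold}.

\begin{lemma}[folding]\label{lem:fold}
Let $N$ be a pointed block model such that $I(N)$ is a tree with a safe strategy
for $\xi$. Refine the colouring of $I(N)$ using finitely many colours. Then
$\xi$ holds in some finite connected pointed block model with a coloured
incidence graph, all of whose profiles occur in $I(N)$, and whose point has the
same colour as that of $N$.
\end{lemma}

\subsection{Schemes}

A scheme prescribes the states of a model only approximately. Schemes and their
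realisations are modelled on the set-systems and yields of \cite{CDK}.

\begin{definition}[schemes]
A \emph{scheme} $S$ is a pointed S5 Kripke model with two further data for each
agent $a$ and each $a$-cell $C$: a partition of $C$ into \emph{slots}, and a
downward closed family $\FF_C$ of sets of slots that contains every one-element
set of slots. For $t\subseteq C$, let $\slots(t)$ be the set of slots that meet
$t$.

A \emph{realisation} of $S$ is a finite pointed model $F$ with a map
$h\colon F\to S$ that preserves the truth values of atoms, sends each $a$-cell
onto an $a$-cell, and satisfies
\[
\{\slots(h[s]):s\in\Sigma_a(x)\}=\FF_{[hx]_a}\qquad\text{for all }a,x.
\]
A finite scheme is \emph{sound} if all its realisations belong to $L$.
\end{definition}

A finite pointed model is a scheme with singleton slots. Its realisations are
its finite coverings, so it is sound iff it belongs to $L$.

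We encode $S$ by an undirected graph $J(S)$. Its nodes are the worlds, the cells
for single agents, the slots, and the \emph{patterns}, which are the non-empty
members of the $\FF_C$. Worlds are joined to their slots, slots to the patterns
containing them, and patterns to their cell. In addition, for each agent $a$,
each world $v$ has a private path
\[
v\ \text{---}\ \{v\}\ \text{---}\ \{\{v\}\}\ \text{---}\ [v]_a
\]
through two new nodes, which count as a slot node and a pattern node. Nodes are
coloured by sort, agent and atoms. A set $t\subseteq C$ \emph{fits} a pattern
node $\sigma$ if $t\subseteq\bigcup\sigma$ and $t$ meets every member of
$\sigma$.

\begin{lemma}\label{lem:sound}
Soundness of finite schemes $S$ is definable by a $\mu$-calculus formula over
$J(S)$.
\end{lemma}

\begin{proof}
Call a subtree $U$ of the $\omega$-expansion of $J(S)$ \emph{admissible} if it
contains the root and satisfies the following conditions.
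\begin{itemize}
\item Each world has exactly one neighbouring slot node for each agent.
\item Each slot node has exactly one neighbouring world and exactly one
neighbouring pattern node.
\item Each pattern node has exactly one neighbouring cell and retains all its
slot children.
\item Each cell retains all its pattern children.
\end{itemize}
Suppressing the slot nodes gives the incidence graph of a block model $N_U$,
whose blocks are the pattern nodes. The image in $S$ of a block over $\sigma$
fits $\sigma$. A cell over $C$ has blocks over all pattern nodes of $C$. Thus
$N_U$ meets all requirements for a realisation except finiteness. The private
paths ensure that cells are mapped onto cells.

We claim that $S$ is unsound iff $I(N_U)$ has a safe strategy for $\neg\chi$ for
some admissible $U$. This is an $\MSO$-property of the expansion, so
Fact~\ref{fact:jw} then proves the lemma.

Given such a strategy, colour each node by its image in $J(S)$ and apply
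Lemma~\ref{lem:fold}. The properties of blocks and cells just noted depend only
on profiles. So we obtain a finite realisation that falsifies $\chi$.

Conversely, let $F\notin L$ be a realisation. Then $F^+\notin L$ is also a
realisation; denote its map to $S$ by $h$. For each cell $X$ of $F^+$, every
pattern node of $h[X]$ is fitted by the image of some block of $X$. We construct
an admissible $U$ and a block morphism $N_U\to F^+$, starting with the root.
\begin{itemize}
\item Suppose a world mapped to $y$ still needs an $a$-block. Let $B$ be the
$a$-block of $y$. Retain a child for the slot of $hy$, and below it a child for
the pattern $\slots(h[B])$. Map the latter to $B$.
\item If a pattern node mapped to $B$ still needs a cell, retain one cell child
and map it to the cell of $B$.
\item At a cell mapped to $X$, map the $\omega$ children over each $\sigma$
\emph{onto} the set of blocks of $X$ whose images fit $\sigma$.
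\item At a pattern node mapped to $B$, consider the $\omega$ children over a
slot node $u$. Retain one world below each, so that these worlds can be mapped
\emph{onto} $B\cap h^{-1}[u]$ compatibly with $h$.
\end{itemize}
A safe strategy for $\neg\chi$ on $I(F^+)$ lifts along this block morphism.
\end{proof}

The next lemma is the heart of the argument. It shows that membership in $L$
survives when all but a bounded amount of information about the states of each
cell is forgotten.

\begin{lemma}\label{lem:slots}
There is a number $r$, depending only on $L$, with the following property. For
every $M,w\in L$, the $a$-cells of $M$ can be partitioned into at most $r$ slots
each, so that the scheme with $\FF_{[v]_a}=\{\slots(s):s\in\Sigma_a(v)\}$ is
sound.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sound}, soundness is defined on the pointed graphs $J(S)$ by
an $\MSO$-sentence of some rank $q$. Let $k$ be the threshold of
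Fact~\ref{fact:comp} for rank $q$ and two distinguished elements.

We start from $M$ with singleton slots and treat one cell at a time. So let $S$
be sound, and let $C$ be an $a$-cell whose slots are still singletons. We
identify them with worlds. For an equivalence relation $\simeq$ on $C$, let
$S/{\simeq}$ be obtained by taking its classes as the slots of $C$, and the sets
$t/{\simeq}$ for $t\in\FF_C$ as the new family. We must find $\simeq$ with
boundedly many classes such that $S/{\simeq}$ is sound.

Define an auxiliary scheme $S[\simeq]$ as follows. Take one copy of $S$ that
contains the point, and a further copy $S_{v,v',i}$ for all $v\simeq v'$ and
$i\in[k]$. In $S_{v,v',i}$, \emph{mark} the copy of $v'$. Merge all copies of
$C$ into a single $a$-cell $C^*$. For each $v\in C$, the marked worlds of the
copies $S_{v,v',i}$ form a slot $u_v$. The other worlds of $C^*$ form singleton
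slots. The family $\FF_{C^*}$ consists of the one-element sets of slots and the
sets $\{u_v:v\in t\}$ for $t\in\FF_C$. Let $g\colon S[\simeq]\to S$ be the
projection.

\smallskip
\emph{Unfolding.} The scheme $S[=]$ is sound. In this scheme $g[u_v]=\{v\}$, so
composing a realisation of $S[=]$ with $g$ gives a realisation of $S$.

\smallskip
\emph{Replacing.} The copy $S_{v,v',i}$ contributes a subgraph to
$J(S[\simeq])$ that meets the rest only in the nodes $C^*$ and $u_v$. With these
two nodes distinguished, it depends up to isomorphism only on $v'$. Call it
$K_{v'}$. Define $v\simeq v'$ iff $K_v$ and $K_{v'}$ have the same $\MSO$-type
of rank $q$. The number $r$ of such types is independent of $S$.

The graphs $J(S[=])$ and $J(S[\simeq])$ differ only in the subgraphs attached at
the pairs $(C^*,u_v)$. The first has $k$ copies of $K_v$ there. The second has
at least $k$ graphs there, all of the same type as $K_v$. By
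Fact~\ref{fact:comp}, applied to one $v$ at a time, the two graphs agree on
sentences of rank $q$. Hence $S[\simeq]$ is sound.

\smallskip
\emph{Folding back.} Let $h\colon F\to S/{\simeq}$ be a realisation. Define a
finite model on
\[
F'=\{(x,y)\in F\times S[\simeq]: hx=gy\},
\]
with the evident point and valuation. Two pairs lie in the same $b$-cell if both
components do. A subset of such a cell is a state if its first projection is a
state of $F$ and the set of slots met by its second projection belongs to the
relevant family. Both projections map cells onto cells.

We check that $F'$ covers $F$ and realises $S[\simeq]$. For cells other than
$C^*$ this is clear, because $g$ is an isomorphism on them. Consider a cell of
$F'$ over $C^*$, and let $X$ be its image in $F$.

Let $s$ be a state in $X$. Then $\slots(h[s])=t/{\simeq}$ for some $t\in\FF_C$.
For each $x\in s$ there is $v\in t$ with $v\simeq hx$, and $u_v$ contains a copy
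$y$ of $hx$. The pairs $(x,y)$ form a state of $F'$ that projects onto $s$.

Conversely, let $t\in\FF_C$, and choose a state $s$ in $X$ with
$\slots(h[s])=t/{\simeq}$. For each $v\in t$, choose $x\in s$ with $hx\simeq v$
and a copy $y\in u_v$ of $hx$. These pairs form a state that meets exactly the
slots $u_v$ with $v\in t$. The remaining members of $\FF_{C^*}$ are realised by
singletons.

Thus $F'\in L$ by soundness of $S[\simeq]$, and $F\in L$ by invariance. So
$S/{\simeq}$ is sound.
\end{proof}

\subsection{The Characterisation Theorem}

\begin{proof}[Proof of Proposition~\ref{prop:elim}]
A scheme with at most $r$ slots per cell can be described by a labelling of its
worlds with finitely many new atoms. For each agent, the label gives the number
in $[r]$ of the world's slot, and the family of its cell as a subset of
$\wp([r])$. Call a labelled Kripke model \emph{coherent} if its labels describe
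a scheme in this way.

Consider the following property of connected labelled block models, which
ignores the blocks: the labelling is coherent, and the formula of
Lemma~\ref{lem:sound} holds in the graph $J(S)$ of the described scheme. This
property is $\MSO$-definable, since $J(S)$ is interpretable using boundedly many
copies of each world and cell. It is invariant under label-preserving block
morphisms, since these preserve and reflect coherence and induce bisimulations
between the graphs $J(S)$. By Lemma~\ref{lem:inc}, it is defined by a
$\mu$-calculus formula $\xi$ over incidence graphs. On finite structures, $\xi$
says that the labelling describes a sound scheme.

We regard a Kripke model as a block model whose blocks are its cells. For the
Kripke model underlying $T(M,w)$, the resulting incidence graph is a tree. Say
that $M,w$ is \emph{accepted} if $T(M,w)$ has a labelling such that:
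\begin{enumerate}
\item[(i)] for every agent $a$ and world $p$, the family in the label of $p$
consists exactly of the sets of slot numbers of the states in $\Sigma_a(p)$;
\item[(ii)] the incidence graph of the underlying labelled Kripke model has a
safe strategy for $\xi$.
\end{enumerate}
Acceptance is an $\MSO$-property of the $\omega$-expansion of $K(M)$. By
Lemma~\ref{lem:mu}, it is $\IELmu$-definable. We show that a finite connected
$M,w$ is accepted iff it belongs to $L$.

If $M,w\in L$, then Lemma~\ref{lem:slots} gives a labelling of $M$ that
satisfies $\xi$ and the analogue of (i). Pull back the labelling and a safe
strategy along the covering $T(M,w)\to M$.

Conversely, suppose that $M,w$ is accepted. Colour each world of $T(M,w)$ by its
label and its image in $M$. In the incidence graph from (ii), colour each block
and cell by the set of colours of its worlds. Lemma~\ref{lem:fold} gives a
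finite labelled structure $F$ that satisfies $\xi$, together with a map
$h\colon F\to M$ read off from the colours. Each $a$-cell of $F$ has the same
set of world colours as some $a$-cell of $T(M,w)$. Discard the blocks of $F$,
and define instead
\[
\Sigma_a(x):=\{s\subseteq[x]_a: h[s]\in\Sigma_a(hx)\text{ and }
\slots(s)\in\FF_{[x]_a}\}.
\]
This family is downward closed and contains all singletons of $[x]_a$. For each
state in the corresponding cell of $T(M,w)$, there is a subset of $[x]_a$ with
the same colours, and by (i) this subset belongs to $\Sigma_a(x)$. Hence the
members of $\Sigma_a(x)$ attain every state in $\Sigma_a(hx)$ and every set of
slots in $\FF_{[x]_a}$.

It follows that $h$ is a covering, and that $F$ realises its own scheme by the
identity map. That scheme is sound, because $F$ satisfies $\xi$. So $F\in L$,
and $M,w\in L$ by invariance.
\end{proof}

This completes the proof of Theorem~\ref{thm:lfp}.

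\section{Conclusion}

The group modalities of inquisitive epistemic logic add exactly what the group
relations add to invariant first-order logic. Modal fixed points add exactly
what parameter-free monadic fixed points add. Both statements survive the
restriction to finite models.

Ordinary S5 models arise by putting $\Sigma_a(w)=\wp([w]_a)$, in which case
$\dia a(\theta_1,\dots,\theta_k)$ reduces to $\bigwedge_i\Diamond_a\theta_i$.
Theorem~\ref{thm:fo} then specialises to the theorem of \cite{CaO}.
Theorem~\ref{thm:lfp} shows that $\MLFP$, even with the common knowledge
relations as primitives, has the epistemic $\mu$-calculus as its invariant
fragment over finite S5 models.

We have not settled the case of finite full models, nor that of fixed points
with first-order parameters. Proposition~\ref{prop:elim} applies to any
invariant property, however it is defined. In both cases it reduces the problem
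to $\mu$-definability on finite block models, which are ordinary S5 structures
with two nested equivalence relations per agent.

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:collapse}}\label{app:collapse}

The \emph{cell structure} of a model has a sort of worlds, with the atoms and
all the relations $R_\alpha$. For each agent $a$, it also has a sort of pairs
$(C,s)$, where $C$ is an $a$-cell and $s\subseteq C$. We say that this pair
\emph{lives in} $C$. There are relations for $w\in C$ and for $w\in s$, and a
predicate saying that $s$ is a state of $a$. The least and the least locally
full encodings are uniformly first-order interpretable in the cell structure, by
identifying pairs with the same members. So we may assume that $\phi(x)$ speaks
about cell structures.

The \emph{local structure} $L_a(w)$ consists of $[w]_a$ and the pairs of sort
$a$ living there, with membership and the state predicate. The \emph{cellular
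formulae} form the least set of formulae in one free world variable that
contains the atoms and is closed under Boolean connectives, the modalities
$\Diamond_\alpha$, and the following operation. Given cellular
$\theta_1,\dots,\theta_k$, assert a first-order property of the point $x$ in
$L_a(x)$ expanded by the sets that the $\theta_i$ define.

Let $\mathcal T$ be the first-order theory consisting of:
\begin{itemize}
\item all sentences true in the cell structures of all connected models;
\item for each $n$, the sentence expressing $n$-acyclicity;
\item for each agent $a$ and cellular $\theta$, the \emph{twin axiom}
$\forall x\,(\theta(x)\to\exists y\,(y\neq x\wedge xR_ay\wedge\theta(y)))$.
\end{itemize}
We will show that, modulo $\mathcal T$, every formula $\phi(x)$ is equivalent to
a cellular one. We work in $\omega$-saturated models of $\mathcal T$. There the
$R_\alpha$ are equivalence relations that increase with $\alpha$, the relation
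$R_\emptyset$ is equality, and $R_A$ is universal. However, $R_\alpha$ need not
be generated by the $R_a$ with $a\in\alpha$. The closed sets used below are
analogous to the convex sets of \cite{Otto12} and the nice sets of \cite{BMZ}.

A \emph{walk} is a finite sequence of consecutive \emph{links} $(x,\delta,y)$
with $xR_\delta y$. The link has \emph{label} $\delta$ and cell $[x]_\delta$. It
\emph{covers} a $\gamma$-cell $D$ if $\gamma\subseteq\delta$ and
$D\subseteq[x]_\delta$. For $\gamma\neq\emptyset$, write $u\approx_\gamma v$ if
$u$ and $v$ are joined by a walk whose labels are proper subsets of $\gamma$.
For a singleton $\gamma$, this relation is equality.

\begin{lemma}[separation]\label{lem:sep}
Let $u,v$ lie in a $\gamma$-cell $D$, where $\gamma\neq\emptyset$. If they are
joined by a walk none of whose links covers $D$, then $u\approx_\gamma v$.
\end{lemma}

\begin{proof}
Use induction on the length $m$ of the walk, the case $m=0$ being trivial. The
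first and last links have an endpoint in $D$, so their labels do not include
$\gamma$. Close the walk by the link $(v,\gamma,u)$. The result is not a coset
cycle. So for some link $(x,\beta,y)$, whose predecessor and successor have
labels $\beta^-$ and $\beta^+$, there is $z$ with
\[
x\,R_{\beta^-\cap\beta}\,z\,R_{\beta\cap\beta^+}\,y .
\]
If this is the closing link, or if $m=1$, we have $u\approx_\gamma v$ at once.
Otherwise delete the link and replace both $x$ and $y$ by $z$. The remaining
links keep their labels and cells. They join worlds $u',v'\in D$ with
$u'\approx_\gamma u$ and $v'\approx_\gamma v$. Apply the induction hypothesis.
\end{proof}

A finite non-empty set $Z$ of worlds is \emph{closed} if any $u,v\in Z$ with
$u\approx_\gamma v$ are joined \emph{inside $Z$} by a walk whose labels are
proper subsets of $\gamma$. Singletons are closed. For $z\in Z$ and
$\alpha\neq\emptyset$, a world $w$ is \emph{free over $Z$ at $(z,\alpha)$} if
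$wR_\alpha z$ and $w\not\approx_\alpha z'$ for all $z'\in Z$. We compare walks
by their multisets of labels, in the multiset extension of $\subsetneq$. This
order is well-founded.

\begin{lemma}[free extensions]\label{lem:free}
Let $Z$ be closed.
\begin{enumerate}
\item[(a)] If $w$ is free over $Z$ at $(z,\alpha)$, then $Z\cup\{w\}$ is closed,
and for all $z'\in Z$ and all $\beta$,
\[
wR_\beta z'\iff\alpha\subseteq\beta\text{ and }zR_\beta z'.
\]
\item[(b)] Every world belongs to a set obtained from $Z$ by finitely many such
extensions.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For the equivalence, it suffices to rule out $wR_\beta z'$ with
$\alpha\not\subseteq\beta$. Suppose this happens, and take a minimal walk inside
$Z$ from $z'$ to $z$.

We first show that no label of this walk properly includes $\alpha$. Otherwise
let $\gamma$ be a maximal such label, and let $D$ be the cell of a link with
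that label. Let $y$ and $y'$ be the first and the last world of the walk in $D$.
Consider the walk that continues from $y'$ to $z$, passes through $w$ to $z'$,
and continues to $y$. None of its links covers $D$: neither $\alpha$ nor $\beta$
includes $\gamma$, no label properly includes $\gamma$, and each of its links
with label $\gamma$ has an endpoint outside $D$. By Lemma~\ref{lem:sep},
$y\approx_\gamma y'$. Since $Z$ is closed, the segment from $y$ to $y'$ can be
replaced by one with labels properly included in $\gamma$. This contradicts
minimality.

Now let $y$ be the first world of the walk in $[z]_\alpha$. No link of the walk
from $w$ through $z'$ to $y$ covers this $\alpha$-cell. So $w\approx_\alpha y$,
contrary to freeness.

For closedness, suppose that $w\approx_\gamma z'\in Z$. Then
$\alpha\subseteq\gamma$ by the equivalence, and $\alpha\neq\gamma$ by freeness.
Hence $z\approx_\gamma z'$. Prefix the link $(w,\alpha,z)$ to a witnessing walk
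inside $Z$.

(b) Use induction, simultaneously for all closed $Z$, on a walk from $Z$ to the
given world. Such a walk exists because $R_A$ is universal. Let $(z,\alpha,w)$
be its first link. If $\alpha=\emptyset$, delete it. If $w\approx_\alpha z'$ for
some $z'\in Z$, replace it by a witnessing walk from $z'$. Otherwise $w$ is
free, so we add $w$ to $Z$ and delete the link. In each case the walk becomes
smaller.
\end{proof}

\begin{lemma}[existence of free worlds]\label{lem:supply}
Let $Z$ be finite, $z\in Z$ and $|\alpha|\geq2$. Suppose that a set of cellular
formulae is finitely satisfiable in $[z]_\alpha$. Then it is satisfied by a
world that is free over $Z$ at $(z,\alpha)$.
\end{lemma}

\begin{proof}
Call a walk \emph{proper} if its labels are proper subsets of $\alpha$. Let
$\theta$ be a cellular formula that is satisfied in $[z]_\alpha$, and let
$m\in\mathbb N$. By saturation, it suffices to find a $\theta$-world in
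$[z]_\alpha$ with no proper walk of length at most $m$ to $Z$.

The twin axioms give $\theta$-worlds $y_0,y_1,\dots$ in $[z]_\alpha$ with
$y_i\neq y_{i+1}$ and $y_iR_{a_i}y_{i+1}$, where the $a_i$ run cyclically
through $\alpha$. Let $C_i$ be the $a_i$-cell of $y_i$.

The labelled cells $C_i$ are distinct. Otherwise choose $i<j$ with $C_i=C_j$ and
$j-i$ minimal, so that $j\geq i+2$. Follow the sequence from $y_{i+2}$ to $y_j$,
and then take an $a_i$-link to $y_{i+1}$. No link of this walk covers $C_{i+1}$.
Lemma~\ref{lem:sep} gives $y_{i+1}=y_{i+2}$, a contradiction.

It follows that every walk from $y_i$ to $y_j$ has a link covering $C_h$, for
each $i\leq h<j$. Otherwise we could join $y_h$ to $y_{h+1}$ by going back to
$y_i$, along the walk, and back from $y_j$, again contradicting
Lemma~\ref{lem:sep}.

If a link with label $\delta$ covers $C_h$ and $C_l$, where $h<l$, then
$(y_h,\delta,y_l)$ is itself a walk. By the preceding paragraph,
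$a_h,\dots,a_l\in\delta$. So a link with $\delta\subsetneq\alpha$ covers fewer
than $|\alpha|$ of the cells $C_h$. Every proper walk from $y_i$ to $y_j$
therefore has length at least $(j-i)/|\alpha|$.

Choose $|Z|+1$ of the $y_i$ whose indices differ pairwise by more than
$2m|\alpha|$. Each element of $Z$ has a proper walk of length at most $m$ to at
most one of them. One of them is thus as required.
\end{proof}

\paragraph{The back-and-forth argument.}
Take worlds with the same cellular type in two $\omega$-saturated models of
$\mathcal T$. We show that they have the same first-order type. A
\emph{position} consists of a bijection $f\colon Z\to Z'$ between closed sets
that preserves and reflects every $R_\alpha$, and a finite matching of pairs
that live in corresponding cells meeting $Z$ and $Z'$. We require the following
for all $z\in Z$ and $a\in A$:
\begin{quote}
$L_a(z)$ and $L_a(fz)$ are elementarily equivalent when expanded by predicates
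for all cellular formulae and by constants for the matched objects in them.
\end{quote}
Every position is a partial isomorphism. Matching just the two given worlds
yields a position, by the definition of cellular formulae.

By Lemma~\ref{lem:free}(b), to match a new world it suffices to treat a world
$w$ that is free over $Z$ at some $(z,\alpha)$.
\begin{itemize}
\item If $\alpha=\{a\}$, use saturation to choose $w'\in[fz]_a$ with the
corresponding type in the expanded local structure. Then $w'\notin Z'$, so $w'$
is free at $(fz,\alpha)$. It has the same cellular type as $w$.
\item If $|\alpha|\geq2$, then $\Diamond_\alpha\theta$ holds at $z$, and hence
at $fz$, for every cellular $\theta$ true at $w$. Lemma~\ref{lem:supply} gives a
world $w'$ that is free at $(fz,\alpha)$ and has the cellular type of $w$.
\end{itemize}
By Lemma~\ref{lem:free}(a), matching $w$ with $w'$ respects all $R_\beta$ and
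keeps both sets closed. For $\{b\}\neq\alpha$, the same lemma shows that the
$b$-cells of $w$ and $w'$ do not meet $Z$ and $Z'$. They contain no earlier
matched objects, so the requirement for them follows from equality of cellular
types.

To match a new pair $(C,s)$, first match a world of $C$. Then use saturation in
the corresponding local structure. The other direction of the back-and-forth
argument is symmetric.

Cellular formulae are closed under Boolean connectives. By compactness,
$\phi(x)$ is therefore equivalent to a cellular formula $\theta$ modulo a finite
part of $\mathcal T$. This part involves only $n$-acyclicity for some $n$ and
finitely many twin axioms.

\paragraph{From cellular formulae to block formulae.}
We claim that each cellular formula is equivalent to a block formula in every
block model $N^*$ that has a $k$-rich block morphism, for sufficiently large
$k$. In the induction, only the local operation needs attention. Its arguments
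are equivalent to block formulae, so they induce a colouring that is constant on
the fibres of the morphism. Consequently, each colour that occurs in a block
occurs there at least $k$ times. Each set of colours realised by a block of a
cell is realised by at least $k$ of its blocks.

A first-order property of the local structure is an $\MSO$-property of the
coloured cell with its partition into blocks. Apply Fact~\ref{fact:comp}, first
within blocks and then to their disjoint union. For large $k$, the property
depends only on the colour of the point, the set of colours in its block, and
the family of colour sets of the blocks in its cell. These data are expressible
with $\blacklozenge_a$ and $\Diamond_a$, which proves the claim.

Choose $k\geq2$ large enough for $\theta$ and for the formulae in the finitely
many twin axioms. These axioms then hold in $N^*$, because each world has
another world with the same image in each of its blocks. If $N^*$ is also
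connected and $n$-acyclic, then $\phi$ is equivalent there to $\theta$, and so
to a block formula that is independent of $N^*$. \qed

\subsection{Proof of Lemma~\ref{lem:fold}}\label{app:fold}

Prune $I(N)$ from the root downwards. At each retained node, keep one neighbour
of each occurring colour, and the neighbours chosen by the verifier at its
active positions. This leaves a tree of bounded degree with unchanged profiles
and a safe strategy. It is still the incidence graph of a block model.

For fixed bounds on the degree and the set of profiles, and a fixed root colour,
all these conditions are $\MSO$-expressible. By Rabin's theorem that a
satisfiable $\MSO$-sentence has a regular tree model \cite{Ra}, we may assume
that the tree with its colours and strategy has only finitely many subtrees up
to isomorphism.

Fix an odd priority $p$. A \emph{$p$-path} is a finite path of the strategy on
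which all priorities are at most $p$. Its \emph{weight} is the number of its
moves that leave a position of priority $p$. We claim that these weights are
bounded.

For $q,q'\in Q\cup\{*\}$, say that a $p$-path has \emph{kind} $(x,q,q')$ if it
stays in the subtree at $x$, starts at $(x,q)$ unless $q=*$, and ends at
$(x,q')$ unless $q'=*$. Such a path with at least two moves can be decomposed in
one of two ways.
\begin{itemize}
\item If it visits a position $(x,q'')$ in its interior, it splits into paths of
kinds $(x,q,q'')$ and $(x,q'',q')$.
\item Otherwise, remove its first move if it starts at $x$, and its last move if
it ends at $x$. What remains is a path in the subtree at a child of $x$. In its
kind, record the state at each end where a move was removed, and keep $*$ at the
other ends.
\end{itemize}
Iteration gives a finite binary decomposition tree. An inner path has $*$ at one
end only if nothing lies beyond that end in the enclosing path.

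If the weight is very large, following the heavier part gives a branch of the
decomposition along which the weight drops many times. On this branch we find a
path $\pi_1\pi\pi_2$ of kind $(x,q,q')$ and a strictly lighter inner path $\pi$
of kind $(y,q,q')$, such that the subtrees at $x$ and $y$ are isomorphic.

If $\pi_1$ has positive weight, then $q\neq*$, and $\pi_1$ leads from $(x,q)$ to
$(y,q)$ within the subtree at $x$. Repeating it by means of the isomorphism
gives an infinite forward path with largest recurring priority $p$. If $\pi_2$
has positive weight, we obtain an infinite backward path in the same way. Both
contradict safety, which proves the claim.

The \emph{$p$-signature} of an active position is the maximal weight of a
$p$-path from it, or $0$ if there is none. Identify two nodes if they have the
same profile, the same active states, and the same signatures at those states
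for all odd $p$, and if their corresponding upper neighbours are identified.
This definition proceeds from cells to blocks to worlds. It has finitely many
classes. The quotient is the incidence graph of a finite connected block model,
and profiles are preserved.

At an active position of the quotient, let the verifier follow the move of any
representative. Every move of the refuter is also the image of a move from an
active representative. Thus each move in a resulting play is the image of a move
of the safe strategy, and the verifier never loses immediately. Suppose that the
largest recurring priority of an infinite play were an odd $p$. From some point
on, the $p$-signature would never increase, and it would strictly decrease
infinitely often. This is impossible, so the quotient satisfies $\xi$. \qed

\end{document}
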